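\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dive}{div}

\newcommand\bbb{\mathcal{B}}
\newcommand\ccc{\mathcal{C}}
\newcommand\ddd{\mathcal{D}}
\newcommand\fff{\mathcal{F}}
\newcommand\uuu{\mathcal{U}}
\newcommand\www{\mathcal{W}}
\newcommand\eee{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}

\begin{document}

\title[The predual of the Bourgain--Brezis--Mironescu space]{An intrinsic norm and optimal atoms for the predual of the Bourgain--Brezis--Mironescu space}
\author{Claude}
\date{Autonomous unpublished manuscript}

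\begin{abstract}
We characterize the predual $\bbb_\ast$ of the Bourgain--Brezis--Mironescu space $\bbb$ without reference to atoms, by showing that $\bbb$ is generated by $\BMO$ and by sums of $W^{1,1}$ functions living on disjoint ranges of scales. We then determine all rearrangement-invariant size conditions for which the atomic decomposition of $\bbb_\ast$ holds, with constants of the optimal order. For example, atoms in $L^d(\log\log L)^\beta$ may be used if and only if $\beta>d$. We also find the smallest rearrangement-invariant space containing $\bbb$. It is strictly smaller than $L^{d/(d-1),\infty}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega=(0,1)^d$, $d\ge2$. All cubes will have sides parallel to the axes, and all functions will be real-valued. For a cube $Q$, let $f_Q$ be the mean of $f$ over $Q$ and let $M(f,Q)=|Q|^{-1}\int_Q|f-f_Q|$. A family $\fff_\eee$ of disjoint cubes of side $\eee$ in $\Omega$ is \emph{admissible} if it has at most $\eee^{1-d}$ members. Bourgain, Brezis, and Mironescu \cite{BBM15} introduced the space $\bbb$ of those $f\in L^1(\Omega)$, taken modulo constants, for which
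$$\|f\|_\bbb=\sup_{0<\eee\le1}[f]_\eee<\infty,\qquad [f]_\eee=\eee^{d-1}\sup_{\fff_\eee}\sum_{Q\in\fff_\eee}M(f,Q).$$
It contains $\BMO$ and $\BV$. It is contained in $L^{d/(d-1),\infty}$, but not in $L^{d/(d-1)}$; see \cite{BBM15}, and also \cite{Mil16}.

Let $Z$ be a rearrangement-invariant Banach function space on $(0,1)$, in the sense of \cite{BS88}. Let $\phi_Z(y)=\|\chi_{(0,y)}\|_Z$ be its fundamental function, normalized by $\phi_Z(1)=1$. We write $g^{\ast,Q}(y)=(g\chi_Q)^\ast(|Q|y)$ for the normalized decreasing rearrangement of $g$ on $Q$, and $g^{\ast\ast,Q}(y)=y^{-1}\int_0^yg^{\ast,Q}$. A \emph{$Z$-atom} is a function $g$ such that, for some admissible family $\fff_\eee$,
\begin{itemize}
\item $g$ vanishes outside the cubes of $\fff_\eee$,
\item $\|g^{\ast,Q}\|_Z\le1/\eee$ and $\int_Qg=0$ for each $Q\in\fff_\eee$.
\end{itemize}
Atoms satisfy $\|g\|_1\le1$, and every $L^\infty$-atom is a $Z$-atom.

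D'Onofrio, Greco, Perfekt, Sbordone, and Schiattarella \cite[Theorem~1]{DGPSS20} proved that $\bbb$ has an isometric predual $\bbb_\ast$. It consists of the sums $\vf=\sum\lambda_ng_n$ of $L^\infty$-atoms with $(\lambda_n)\in\ell^1$, its norm is comparable to $\inf\sum|\lambda_n|$, and the pairing is $f(\vf)=\sum\lambda_n\int fg_n$. Recently Jia and Yan \cite{JY26} showed that $L^q$-atoms generate the same space exactly when $q>d$. These results describe $\bbb_\ast$ by synthesis. For the Hardy space one also has criteria which make no mention of atoms \cite{FS72}. The first aim of this paper is to find such a criterion for $\bbb_\ast$.

For $\vf\in L^1(\Omega)$ and $0<s\le t\le1$, consider the $K$-functional
$$K(\vf;s,t)=\inf\left\{t\|\vf_0\|_\infty+\|F\|_\infty+s^{-1/2}\|G\|_2\,:\,\vf=\vf_0+\dive(F+G)\right\}.$$
The equation means that $\int\vf u=\int\vf_0u-\int(F+G)\cdot\nabla u$ for all Lipschitz functions $u$ on $\Omega$, and $\inf\emptyset=\infty$. A \emph{chain} is a finite sequence $(t_i)$ in $(0,1]$ with $t_{i+1}\le t_i/2$. Let
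$$V(\vf)=\sup_{\text{chains}}\ \sum_iK(\vf;t_{i+1},t_i).$$
Let $H^1$ be the atomic Hardy space of $\Omega$, whose atoms are supported in a cube $Q\subset\Omega$, are bounded by $1/|Q|$, and have mean zero. Throughout, the constants $C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $d$.

\begin{theorem}\label{thm:predual}
A function $\vf\in L^1(\Omega)$ belongs to $\bbb_\ast$ if and only if $\vf\in H^1$ and $V(\vf)<\infty$. Moreover,
$$\|\vf\|_{\bbb_\ast}\simeq\|\vf\|_{H^1}+V(\vf).$$
\end{theorem}

\begin{remark}
The first term cannot be omitted. For $\vf=\sin(2\pi Nx_1)$ we have $K(\vf;s,t)\le\min\{t,1/N\}$, so $V(\vf)\to0$ as $N\to\infty$. Nor can $V(\vf)$ be replaced by $\inf\{\|F\|_\infty:\vf=\dive F\}$. Otherwise, by the Sobolev inequality, $\bbb_\ast$ would contain all functions in $L^d$ of mean zero, and $\bbb$ would lie in $L^{d/(d-1)}$.
\end{remark}

The second aim is to decide which size conditions on the atoms give $\bbb_\ast$. The answer involves the following partition of $(0,1]$:
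$$I_j=(\tau_{j+1},\tau_j],\qquad\tau_j=2^{1-2^j},\quad j\ge0.$$
We set $\|g\|_{\bbb_\ast}=\infty$ if $g\notin\bbb_\ast$.

\begin{theorem}\label{thm:atoms}
For every $Z$,
\begin{equation}\label{eq:sigma}
\sup\{\|g\|_{\bbb_\ast}\,:\,g\text{ is a $Z$-atom}\}\simeq\sigma(Z):=\sum_{j=0}^\infty\ \sup_{y\in I_j}\frac{y^{1/d}}{\phi_Z(y)}.
\end{equation}
The set of sums $\vf=\sum\lambda_ng_n$ of $Z$-atoms with $(\lambda_n)\in\ell^1$ equals $\bbb_\ast$ if and only if $\sigma(Z)<\infty$. In that case $f(\vf)=\sum\lambda_n\int fg_n$ for all $f\in\bbb$, the integrals converge absolutely, and
$$\inf\sum|\lambda_n|\lesssim\|\vf\|_{\bbb_\ast}\lesssim\sigma(Z)\inf\sum|\lambda_n|,$$
the infimum being over all such representations.
\end{theorem}

\begin{remark}
For $Z=L^q$ we recover the range $q>d$ of \cite{JY26}, and find that the best constant has order $\sigma(L^q)\simeq\log(2+\frac1{q-d})$. No Lorentz space $L^{d,r}$ is allowed, not even $L^{d,1}$. On the other hand, $\log\log(e^e/y)\simeq j+1$ on $I_j$. Hence the Orlicz space $L^d(\log\log L)^\beta$ is allowed precisely when $\beta>d$.
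\end{remark}

The upper bound in \eqref{eq:sigma} comes from an endpoint John--Nirenberg inequality, which also sharpens the embedding theorem of \cite{BBM15}. Let $\www$ be the rearrangement-invariant space on $\Omega$ normed by
$$\|f\|_\www=\sup_{j\ge0}\int_{I_j}f^{\ast\ast}(y)\,y^{-1/d}\,dy.$$

\begin{theorem}\label{thm:JN}
For every $f\in\bbb$, every admissible family $\fff_\eee$, and every $j\ge0$,
\begin{equation}\label{eq:JN}
\eee^{d-1}\sum_{Q\in\fff_\eee}\int_{I_j}(f-f_Q)^{\ast\ast,Q}(y)\,y^{-1/d}\,dy\lesssim\|f\|_\bbb.
\end{equation}
In particular, $\|f-f_\Omega\|_\www\lesssim\|f\|_\bbb$. Conversely, for every $w\in\www$ there is an $f$ with $f^\ast\ge w^\ast$ and $\|f\|_1+\|f\|_\bbb\lesssim\|w\|_\www$. Thus $\www$ is the smallest rearrangement-invariant space containing $\bbb$.
\end{theorem}

\begin{remark}
Integration over $(y/2,y)$ shows that $\www\subset L^{d/(d-1),\infty}$. The inclusion is strict, since $|x|^{1-d}\notin\www$. In particular, no rearrangement of $|x|^{1-d}$ belongs to $\bbb$.
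\end{remark}

All three results rest on a structure theorem, Theorem~\ref{thm:structure}. It says that, up to constants, the unit ball of $\bbb$ is the $L^1$-closed convex hull of the unit ball of $\BMO$ and of certain sums of $W^{1,1}$ functions indexed by chains. Decompositions of $W^{1,1}$ functions with summable gradient norms appear in \cite{PW93}. Here the sum of the gradient norms is not bounded, and has to be controlled at each scale separately. We do this by a stopping time argument of corona type, combined with Lipschitz truncation \cite{AF88,DMS08}. The test functions which prove optimality are sums of concentrated bumps, in the spirit of \cite[Proposition~3]{BBM15}.

\section{Chains of scales}\label{sec:chains}
For $0<s\le t\le1$, let $\uuu(s,t)$ be the set of Lipschitz functions $u$ on $\Omega$ such that
$$\|u\|_1\le t,\qquad\|\nabla u\|_1\le1,\qquad\|\nabla u\|_2^2\le1/s.$$
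Let $\ccc$ be the set of all sums $\sum_iu_i$, where $(t_i)$ is a chain and $u_i\in\uuu(t_{i+1},t_i)$.

Embed the Lipschitz functions in $L^1\times L^1\times L^2$ by $u\mapsto(u/t,\nabla u,s^{1/2}\nabla u)$, and give the product the maximum norm. The Hahn--Banach theorem then shows that $K(\vf;s,t)=\sup_{u\in\uuu(s,t)}\int u\vf$. Therefore
\begin{equation}\label{eq:Vdual}
V(\vf)=\sup_{u\in\ccc}\int u\vf.
\end{equation}

\begin{lemma}\label{lem:synthesis}
Let $u_\alpha\in\uuu(2^{-l_\alpha},2^{-k_\alpha})$ be a countable family, where $0\le k_\alpha\le l_\alpha$ are integers. Suppose that $a_\alpha\ge0$ and that $\sum_{\alpha:\,k_\alpha\le m\le l_\alpha}a_\alpha\le1$ for each integer $m$. Then $u=\sum a_\alpha u_\alpha$ converges in $L^1$, and $\|u\|_1+\|u\|_\bbb\lesssim1$. In particular, $\ccc$ is bounded in $\bbb$.
\end{lemma}
\begin{proof}
The cubes of an admissible family $\fff_\eee$ have total measure at most $\eee$. The trivial estimate, Poincar\'e's inequality, and the Cauchy--Schwarz inequality give
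$$[v]_\eee\lesssim\min\{t/\eee,\,1,\,(\eee/s)^{1/2}\},\qquad v\in\uuu(s,t).$$
If $2^{-n-1}<\eee\le2^{-n}$, it follows that $[u_\alpha]_\eee\lesssim\sum_{m=k_\alpha}^{l_\alpha}2^{-|m-n|/2}$. Also $\|u_\alpha\|_1\le\sum_{m=k_\alpha}^{l_\alpha}2^{-m}$. Multiply by $a_\alpha$ and sum. For a chain, take $k_i=\lfloor-\log_2t_i\rfloor$ and $l_i=\lceil-\log_2t_{i+1}\rceil$. No integer lies in more than three of the intervals $[k_i,l_i]$.
\end{proof}

To produce elements of $\uuu(s,t)$, we will split functions according to the size of their gradients. The selection of levels in the next proof is a familiar device from the theory of $K$-divisibility \cite{BK91}.

\begin{lemma}\label{lem:lip}
Let $v$ be a Lipschitz function on $\R^d$ vanishing outside a cube $R$, and let $0<\lambda_k<\lambda_{k+1}<\cdots$ tend to infinity. Then $v$ is a finite sum $\sum_{l\ge k}v_l$ of Lipschitz functions vanishing outside $R$, such that $\|\nabla v_l\|_\infty\lesssim\lambda_l$ and
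$$\sum_{l\ge k}\|\nabla v_l\|_1\lesssim\|\nabla v\|_1,\qquad\sum_{l>m}\|\nabla v_l\|_1\lesssim e_m:=\int(|\nabla v|-\lambda_m)_+,\quad m\ge k.$$
\end{lemma}
\begin{proof}
Let $E_l$ be the set where the Hardy--Littlewood maximal function of $|\nabla v|$ exceeds $2\lambda_l$. The Lipschitz truncation theorem \cite{AF88,DMS08} provides a $C\lambda_l$-Lipschitz function $v^l$ which vanishes outside $R$ and agrees with $v$ almost everywhere outside $E_l$. By the weak type inequality, $|E_l|\lesssim e_l/\lambda_l$. Hence
$$\|\nabla(v-v^l)\|_1\le e_l+C\lambda_l|E_l|\lesssim e_l.$$
Let $l_0=k$. As long as $e_{l_i}>0$, let $l_{i+1}$ be the least $l$ with $e_l\le e_{l_i}/2$. The process ends, since $v$ is Lipschitz, and $v^{l_i}=v$ at the last step. Put $v_k=v^k$ and $v_{l_{i+1}}=v^{l_{i+1}}-v^{l_i}$, and let all other $v_l$ be zero. If $l_i\le m<l_{i+1}$, then
$$\sum_{l>m}\|\nabla v_l\|_1\lesssim\sum_{j\ge i}e_{l_j}\le2e_{l_i}\le4e_m.$$
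For the remaining $m$ the sum vanishes. Finally, $\|\nabla v_k\|_1+e_k\lesssim\|\nabla v\|_1$.
\end{proof}

\section{Stopping times and decompositions}\label{sec:stopping}
In this section we work on $\T=\R^d/(2\mathbb Z)^d$, and the space $\bbb$ plays no role. Fix a smooth even probability density $r$ supported in the unit ball. Put $r_k(x)=4^{kd}r(4^kx)$ and
$$r_{k,n}=r_{k+1}*\cdots*r_n,\qquad\rho_k=r_{k+1}*r_{k+2}*\cdots,\qquad0\le k<n.$$
These are smooth probability densities supported in $\{|x|\le4^{-k}/3\}$. They satisfy $\rho_k(x)=4^{kd}\rho_0(4^kx)$ and $\rho_k=r_{k,n}*\rho_n$. For a function $h$ on $\T$, write
$$h_k=\rho_k*h,\qquad\gamma_k=|\nabla h_{k+2}|.$$

\begin{theorem}\label{thm:decomp}
Suppose that $h\in C^\infty(\T)$ and that, for every $k\ge0$,
\begin{equation}\label{eq:hyp}
\|h\|_1\le1,\qquad\|h-r_k*h\|_1\le4^{-k},\qquad\int(\gamma_k-4^k)_+\le1.
\end{equation}
Then $h_N|_\Omega\in C\conv\ccc$ for all sufficiently large $N$.
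\end{theorem}

We first construct a tree of weights adapted to $h$. Let $\ddd_n$ be the standard partition of $\T$ into cubes of side $4^{-n}$. Let $\omega$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|x|^2})$, and let $\omega_n(x)=4^{nd}\omega(4^nx)$. For $Q\in\ddd_n$, $n\ge1$, put $\psi_Q=\omega_n*\chi_Q$, where $\chi_Q$ is regarded as a periodic function. Then
$$\sum_{Q\in\ddd_n}\psi_Q=1,\qquad|\nabla\psi_Q|\le4^n\psi_Q,\qquad|\nabla^2\psi_Q|\lesssim16^n\psi_Q,\qquad\psi_Q\gtrsim1\text{ on }3Q.$$

Each node $S$ of the tree carries a level $k_S$ and a positive weight $\theta_S$. The root has level $0$ and weight $1$. The \emph{mass} and the \emph{height} of $S$ are
$$a_S=\int\theta_S\gamma_{k_S},\qquad H_S=a_S\Big/\int\theta_S.$$
Call $S$ \emph{active} if $H_S>4^{k_S+1}$. If $S$ is not active, let $n_S=k_S+1$. If $S$ is active, let $n_S$ be the least $n>k_S$ such that
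\begin{equation}\label{eq:stop}
\int\theta_S\gamma_n>4a_S\qquad\text{or}\qquad\int\theta_S(\gamma_n-4^n)_+<a_S/4.
\end{equation}
The second alternative holds once $4^n\ge\|\nabla h\|_\infty$, so $n_S$ is finite. The children of $S$ are the nodes $S_Q$, $Q\in\ddd_{n_S}$, with level $n_S$ and weight $\theta_S\psi_Q$.

There are finitely many nodes of each level, and
\begin{equation}\label{eq:partition}
\sum_{S:\,k_S\le m<n_S}\theta_S=1,\qquad m\ge0.
\end{equation}
The weight $\theta_S$ is a product of functions $\psi_Q$ of distinct levels not exceeding $k=k_S$. Consequently
\begin{equation}\label{eq:weight}
|\nabla\theta_S|\le\tfrac43\,4^k\theta_S,\qquad|\nabla^2\theta_S|\lesssim16^k\theta_S,\qquad\theta_S(x+y)\le e^{\frac43\,4^k|y|}\theta_S(x).
\end{equation}
For active $S$, the definitions give
\begin{equation}\label{eq:alive}
\int\theta_S\gamma_m\le4a_S,\qquad\int\theta_S(\gamma_m-4^m)_+\ge a_S/4,\qquad k_S\le m<n_S.
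\end{equation}

\begin{lemma}\label{lem:packing}
For every $m\ge0$,
$$\sum_{\substack{S\text{ active}\\k_S\le m<n_S}}a_S\le4,\qquad\sum_{S:\,k_S\le m}\int\theta_S(\gamma_{n_S-1}-C4^m)_+\lesssim1.$$
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:alive}, \eqref{eq:partition}, and \eqref{eq:hyp}.

Call $S$ \emph{high} if $k_S\le m$ and $H_S>4^{m+1}$. High nodes are active. We claim that their total mass $\Sigma$ is at most $6$. Let $S$ be high, and suppose that $n=n_S\le m$. Since $\gamma_{k_S}\le r_{k_S+2,n+2}*\gamma_n$, we get $a_S\le2\int\theta_S\gamma_n$ from \eqref{eq:weight}. Thus
$$\int\theta_S(\gamma_n-4^n)_+\ge\frac{a_S}2-4^m\int\theta_S>\frac{a_S}4.$$
The first alternative in \eqref{eq:stop} must therefore hold, which means that the children of $S$ have total mass greater than $4a_S$. Those children which are not high have total mass at most $4^{m+1}\int\theta_S<a_S$. So the high children have total mass greater than $3a_S$. Summing over $S$, and using the first bound for the high nodes with $n_S>m$, we obtain $\Sigma\le4+\Sigma/3$. This proves the claim.

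We turn to the second bound. The active nodes with $n_S>m$ contribute at most $16$, by \eqref{eq:alive} and the first bound. The other nodes with $n_S>m$ have $n_S-1=m$, and contribute at most $1$ by \eqref{eq:partition} and \eqref{eq:hyp}.

Suppose then that $n=n_S\le m$, and let $Q\in\ddd_n$. On $Q$ we have $\gamma_{n-1}\le r_{n+2}*\gamma_n\lesssim|Q|^{-1}\int_{3Q}\gamma_n$. On $3Q$ we have $\psi_Q\gtrsim1$, and all values of $\theta_S$ are comparable. Hence
$$\Big(\sup_Q\gamma_{n-1}\Big)\int_Q\theta_S\lesssim a_{S_Q}.$$
Since $\frac43\,4^{k_S}\le\frac13\,4^n$, the last inequality of \eqref{eq:weight} gives
$$\int\theta_{S_Q}=\int_Q\omega_n*\theta_S\lesssim\int_Q\theta_S.$$
Thus $\sup_Q\gamma_{n-1}\lesssim H_{S_Q}$. For $C$ large enough, the integral $\int_Q\theta_S(\gamma_{n-1}-C4^m)_+$ therefore vanishes unless $S_Q$ is high, and it is always $\lesssim a_{S_Q}$. The sum over all these $S$ and $Q$ is $\lesssim\Sigma\le6$.
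\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Take $N\ge1$ with $4^N\ge\|\nabla h\|_\infty$. From now on we consider only nodes with $k_S<N$. They have $n_S\le N$, so \eqref{eq:partition} yields the finite sum
$$h_N-h_0=\sum_S\theta_S(h_{n_S}-h_{k_S}).$$

\emph{Step 1: splitting the terms.} With $k=k_S$ and $n=n_S$, put
$$v_S=h_{n+1}-r_{k,n}*h_{n+1},\qquad D_S=|\nabla v_S|+4^k|v_S|.$$
Then $h_n-h_k=r_{n+1}*v_S$. Integrating $\nabla h_{n+1}$ along segments, we see that $D_S\le3\mu*\gamma_{n-1}$ for a probability measure $\mu$ supported in $\{|x|\le4^{-k}\}$. By Jensen's inequality and \eqref{eq:weight},
$$\int\theta_S(D_S-3\lambda)_+\lesssim\int\theta_S(\gamma_{n-1}-\lambda)_+,\qquad\lambda\ge0.$$
It follows that, for every $m\ge0$,
\begin{equation}\label{eq:D}
\sum_{k_S\le m}\int\theta_S(D_S-C4^m)_+\lesssim1,\qquad\sum_{k_S=m}\int\theta_SD_S\lesssim1.
\end{equation}
Indeed, the first estimate, and the part of the second which comes from active nodes, follow from Lemma~\ref{lem:packing} and \eqref{eq:alive}. The other nodes of level $m$ share the same function $v_S=\rho_{m+2}*(h-r_{m+1}*h)$. For this function $\int D_S\lesssim1$ by \eqref{eq:hyp}, and the weights of these nodes sum to at most $1$.

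For each $S$, take a smooth non-negative partition of unity $(\eta_Q)_{Q\in\ddd_{k_S+1}}$, with $\eta_Q$ supported in $2Q$ and $|\nabla\eta_Q|\lesssim4^{k_S}$. For $\nu=(S,Q)$, write $k_\nu$, $n_\nu$, $\theta_\nu$, $Q_\nu$ for $k_S$, $n_S$, $\theta_S$, $Q$. Let $w_\nu$ be the value of $\theta_S$ at the centre of $Q$. By \eqref{eq:weight}, $\theta_\nu\simeq w_\nu$ on $5Q_\nu$. Hence \eqref{eq:partition} gives
\begin{equation}\label{eq:overlap}
\sum_{\nu:\,k_\nu\le j<n_\nu}w_\nu\chi_{5Q_\nu}\lesssim1,\qquad j\ge0.
\end{equation}
The function $v_\nu=\eta_Qv_S$ satisfies $|\nabla v_\nu|\lesssim D_S\chi_{2Q}$. Apply Lemma~\ref{lem:lip} to it, with $R=2Q$ and $\lambda_l=C4^l$, $l\ge k_\nu$, where $C$ is large. This gives $v_\nu=\sum_{l\ge k_\nu}v_{\nu,l}$. The numbers $\beta_{\nu,l}=w_\nu\|\nabla v_{\nu,l}\|_1$ satisfy
\begin{equation}\label{eq:beta}
\sum_{\nu,l:\ k_\nu\le m\le l}\beta_{\nu,l}\le C_0,\qquad m\ge0,
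\end{equation}
where $C_0$ depends only on $d$. For the terms with $k_\nu=m$ this follows from the second estimate in \eqref{eq:D}. For the others it follows from the first, with $m-1$ in place of $m$.

Set $g_{\nu,l}=\theta_\nu\cdot(r_{n_\nu+1}*v_{\nu,l})$. This function is supported in $3Q_\nu$, and $h_N-h_0=\sum_{\nu,l}g_{\nu,l}$. By \eqref{eq:weight} and Poincar\'e's inequality,
\begin{gather}
4^{k_\nu}\|g_{\nu,l}\|_1+\|\nabla g_{\nu,l}\|_1\lesssim\beta_{\nu,l},\label{eq:L1}\\
16^{k_\nu}\|g_{\nu,l}\|_2^2+\|\nabla g_{\nu,l}\|_2^2+16^{-n_\nu}\|\nabla^2g_{\nu,l}\|_2^2\lesssim w_\nu^2\|\nabla v_{\nu,l}\|_2^2\lesssim4^lw_\nu\beta_{\nu,l}.\label{eq:L2}
\end{gather}

\emph{Step 2: almost orthogonality.} We claim that, for each $l$ and each set $J$ of indices $\nu$ with $k_\nu\le l$,
\begin{equation}\label{eq:orth}
\Big\|\nabla\sum_{\nu\in J}g_{\nu,l}\Big\|_2^2\lesssim4^l\sum_{\nu\in J}\beta_{\nu,l}.
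\end{equation}
Fix $\nu$, and let $k=k_\nu$, $n=n_\nu$. Let $R_k=0$, let $R_n$ be the identity, and let $R_j$ be convolution with $r_j$ for $k<j<n$. Then $g_{\nu,l}=\sum_{j=k}^{n-1}g_\nu^j$, where $g_\nu^j=(R_{j+1}-R_j)g_{\nu,l}$ is supported in $5Q_\nu$. The symbol $m_j(\xi)$ of $R_{j+1}-R_j$ is bounded by $2$. It is $O(16^{-j}|\xi|^2)$ if $j>k$, because $r$ is even, and it is $O(16^j|\xi|^{-2})$ if $j<n-1$. Treating the cases $4^j\ge|\xi|$ and $4^j<|\xi|$ separately, we get
$$\sum_{j=k}^{n-1}|m_j(\xi)|^2(16^j+16^{-j}|\xi|^4)\lesssim16^k+|\xi|^2+16^{-n}|\xi|^4.$$
Put $\mathcal E_j(g)=16^j\|g\|_2^2+16^{-j}\|\nabla^2g\|_2^2$. Parseval's identity and \eqref{eq:L2} now give $\sum_j\mathcal E_j(g_\nu^j)\lesssim4^lw_\nu\beta_{\nu,l}$.

Let $g_\nu^j=0$ unless $k_\nu\le j<n_\nu$, and let $G^j=\sum_{\nu\in J}g_\nu^j$. By \eqref{eq:overlap} and the pointwise Cauchy--Schwarz inequality, $\mathcal E_j(G^j)\lesssim\sum_{\nu\in J}\mathcal E_j(g_\nu^j)/w_\nu$. Finally, $\sum_j|\xi|^2/(16^j+16^{-j}|\xi|^4)\lesssim1$. The Cauchy--Schwarz inequality on the Fourier side therefore gives $\|\nabla\sum_jG^j\|_2^2\lesssim\sum_j\mathcal E_j(G^j)$, and \eqref{eq:orth} follows.

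\emph{Step 3: regrouping.} For $0\le k\le l$, let $A(k,l)=C_0^{-1}\sum_{k_\nu\le k}\beta_{\nu,l}$. This is non-decreasing in $k$, and $\sum_{l\ge m}A(m,l)\le1$ by \eqref{eq:beta}. For $l,i\ge0$, let
$$J_{l,i}=\{\nu\,:\,k_\nu\le l,\ 2^{-i-1}<A(k_\nu,l)\le2^{-i}\},\qquad u_{l,i}=2^i\sum_{\nu\in J_{l,i}}g_{\nu,l}.$$
We keep only the finitely many pairs with $J_{l,i}\ne\emptyset$, and let $k(l,i)$ be the least $k_\nu$ with $\nu\in J_{l,i}$. Since $g_{\nu,l}=0$ when $A(k_\nu,l)=0$,
$$h_N-h_0=\sum_{l,i}2^{-i}u_{l,i}.$$
We have $\sum_{\nu\in J_{l,i}}\beta_{\nu,l}\le C_02^{-i}$. Hence \eqref{eq:L1} and \eqref{eq:orth} show that
$$u_{l,i}|_\Omega\in C\,\uuu\big(4^{-l-i-1},4^{-k(l,i)}\big).$$

Attach to $(l,i)$ the interval $[k(l,i),l+i]$, with weight $2^{-i}$. Consider the intervals which contain a given integer $m$. If $l\ge m$, then $k(l,i)\le m$ forces $2^{-i}<2A(m,l)$. These intervals have total weight at most $4\sum_{l\ge m}A(m,l)\le4$. If $l<m$, then $i\ge m-l$. These intervals have total weight at most $\sum_{l<m}2^{1+l-m}\le2$.

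Choose an integer $p$ exceeding every $i$ which occurs, and take $2^{p-i}$ copies of the interval attached to $(l,i)$. No point is covered more than $6\cdot2^p$ times. Assigning the copies greedily, in the order of their left endpoints, we split them into $6\cdot2^p$ families of pairwise disjoint intervals. For each family, the numbers $4^{-k(l,i)}$ and $4^{-l-i-1}$ form a chain. Using the zero function in the gaps, we see that the sum of the corresponding $u_{l,i}|_\Omega$ lies in $C\ccc$. The average of these sums over all families is $(h_N-h_0)/6$. It remains to note that $h_0|_\Omega\in C\,\uuu(1/2,1)$, since $\|h\|_1\le1$.
\end{proof}

\section{The structure of $\bbb$ and of its predual}\label{sec:structure}
We extend functions on $\Omega$ to $\T$, or equivalently to periodic functions on $\R^d$, by even reflection in each variable. The next lemma shows that the hypotheses \eqref{eq:hyp} can be arranged by subtracting a function in $\BMO$.

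\begin{lemma}\label{lem:bmo}
Suppose that $\|f\|_\bbb\le1$. Then $f=b+h$ on $\T$, where $\|b\|_{\BMO(\R^d)}\lesssim1$ and, for every $k\ge0$,
$$\|h\|_1\lesssim1,\qquad\|h-r_k*h\|_1\lesssim4^{-k},\qquad\int_\T(|\nabla\rho_k*h|-C4^k)_+\lesssim1.$$
\end{lemma}
\begin{proof}
We may assume that $f_\Omega=0$, so that $\|f\|_{L^1(\Omega)}\le1$. Take an orthonormal basis of compactly supported $C^2$ wavelets on $\R^d$. Let $\Delta_Qf$ be the sum of the $2^d-1$ terms of the wavelet expansion of $f$ belonging to the dyadic cube $Q$, and let $c_Q=|Q|^{-1/2}\|\Delta_Qf\|_2$. Fix $\kappa\ge3$ such that these wavelets are supported in $\kappa Q$. Then $c_Q\lesssim M(f,\kappa Q)$. We use three standard facts \cite{Mey92}.
\begin{itemize}
\item $f=Pf+\sum_{j\ge0}\sum_{|Q|=2^{-jd}}\Delta_Qf$ in $L^1_{\rm loc}$, where $P$ is the projection onto the scaling functions of generation $0$.
\item The square function $f\mapsto(\sum_Qc_Q^2\chi_Q)^{1/2}$ is of weak type $(1,1)$.
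\item A wavelet series with $\sum_{Q\subset R}c_Q^2|Q|\lesssim|R|$ for all dyadic $R$ has $\BMO$-norm $\lesssim1$.
\end{itemize}

We first show that there is a constant $C_1$ such that
\begin{equation}\label{eq:excess}
\sum_{Q\subset[0,2)^d,\ |Q|=2^{-jd}}(M(f,\kappa Q)-C_1)_+\lesssim2^{j(d-1)},\qquad j\ge0.
\end{equation}
Let $\eee=\kappa2^{-j}$. If $\eee>1$, then $M(f,\kappa Q)\lesssim1$ and there is nothing to prove. Otherwise the reflections fold $\kappa Q$, at most $2^d$ to one, into a cube $Q'\subset\overline\Omega$ of side $\eee$. Hence $M(f,\kappa Q)\le2^{d+1}M(f,Q')$. Each $Q'$ meets a bounded number of the others, so these cubes split into a bounded number of disjoint families. In a disjoint family of cubes of side $\eee$, fewer than $\lfloor\eee^{1-d}\rfloor$ can have $M(f,Q')>2$, since $[f]_\eee\le1$. Those that do form an admissible family, so their oscillations sum to at most $\eee^{1-d}$. (This counting argument is also used in \cite{JY26}.) This proves \eqref{eq:excess}.

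Call a dyadic cube $Q$ with $|Q|\le1$ \emph{good} if $M(f,\kappa Q)\le2C_1$, and \emph{bad} otherwise. For dyadic $R$, let
$$T_R=\sum_{Q\subset R,\ Q\text{ good}}c_Q^2\chi_Q.$$
The numbers $c_Q$, $Q\subset R$, are unchanged if $f$ is replaced by $(f-f_{\kappa R})\chi_{\kappa R}$. For good $R$, the weak type inequality thus gives $|\{T_R>C_2\}|\le|R|/2$, with a suitable constant $C_2$. Passing to maximal good subcubes, we see that this holds for every $R$. Let $R_i\subset R$ be the maximal dyadic cubes for which the sum of $c_Q^2$ over good $Q$ with $R_i\subset Q\subset R$ exceeds $C_2$. Then
$$\sum_i|R_i|\le|R|/2,\qquad\int T_R\le C_2|R|+\sum_i\int T_{R_i}.$$
The same holds if the sums are restricted to any finite set of good cubes. In that case $\sup_R|R|^{-1}\int T_R$ is finite, and hence at most $2C_2$. By monotone convergence, $\int T_R\le2C_2|R|$ in general. Therefore the periodic function $b=\sum_{Q\text{ good}}\Delta_Qf$ is defined in $L^2_{\rm loc}$, and $\|b\|_{\BMO}\lesssim1$.

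Now $h=f-b=Pf+\sum_{j\ge0}h^j$, where $h^j$ is the sum of $\Delta_Qf$ over the bad cubes of side $2^{-j}$. By \eqref{eq:excess}, $\|h^j\|_{L^1(\T)}\lesssim2^{-j}$ and $\|\nabla^2h^j\|_{L^1(\T)}\lesssim2^j$. The function $Pf$ obeys the same bounds as $h^0$. Thus $\|h\|_1\lesssim1$ and, as $r$ is even,
$$\|h-r_k*h\|_1\lesssim\sum_{j\ge0}\min\{2^{-j},2^j16^{-k}\}\lesssim4^{-k}.$$
Finally, $|\nabla\rho_k*b|\lesssim4^k$, while $|\nabla\rho_k*f|\lesssim4^kM(f,\kappa Q)$ on each dyadic cube $Q$ of side $4^{-k}$. The last assertion follows from \eqref{eq:excess} with $j=2k$.
\end{proof}

\begin{theorem}\label{thm:structure}
The set
$$\mathcal G=\{b+u\,:\,b\in L^\infty(\Omega),\ \|b\|_{\BMO(\Omega)}\le1,\ u\in\conv\ccc\}$$
is bounded in $\bbb$. Conversely, every $f$ with $\|f\|_\bbb\le1$ is the limit in $L^1$ of a sequence in $C\mathcal G$. If $f$ is uniformly continuous, the convergence can be taken to be uniform.
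\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:synthesis}, since $\|b\|_\bbb\le\|b\|_{\BMO}$. For the converse, write $f=b+h$ as in Lemma~\ref{lem:bmo}. By Jensen's inequality, convolution with a probability density preserves all the bounds of that lemma. Hence $C^{-1}\rho_n*h$ satisfies \eqref{eq:hyp} for every $n$, if $C$ is large enough. Theorem~\ref{thm:decomp} gives an $N_n\ge n$ such that the restriction to $\Omega$ of
$$\rho_{N_n}*\rho_n*f=\rho_{N_n}*\rho_n*b+\rho_{N_n}*\rho_n*h$$
lies in $C\mathcal G$. These mollifications converge to $f$ as required.
\end{proof}

Let $\UC$ denote the uniformly continuous functions on $\Omega$. By \cite[Theorem~2]{DGPSS20}, $\bbb_\ast$ is isometrically the dual of $\bbb_0$, the closure of $\UC$ in $\bbb$. In particular, an element of $\bbb_\ast$ is determined by the $L^1$-sum of its atomic series. It also follows that, for every $\vf\in L^1(\Omega)$ of mean zero,
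\begin{equation}\label{eq:norming}
\|\vf\|_{\bbb_\ast}=\sup\Big\{\int f\vf\,:\,f\in\UC,\ \|f\|_\bbb\le1\Big\},
\end{equation}
the supremum being finite exactly when $\vf\in\bbb_\ast$.

\begin{proof}[Proof of Theorem~\ref{thm:predual}]
An $L^\infty$-atom is $\eee^{d-1}$ times a sum of at most $\eee^{1-d}$ atoms of $H^1$. Hence $\|\vf\|_{H^1}\lesssim\|\vf\|_{\bbb_\ast}$. By \eqref{eq:Vdual} and Lemma~\ref{lem:synthesis}, also $V(\vf)\lesssim\|\vf\|_{\bbb_\ast}$.

Conversely, suppose that $\vf\in H^1$ and $V(\vf)<\infty$. By \eqref{eq:Vdual}, $\int f\vf\le\|\vf\|_{H^1}+V(\vf)$ for $f\in\mathcal G$. Theorem~\ref{thm:structure} and uniform convergence extend this, up to a constant factor, to all $f\in\UC$ with $\|f\|_\bbb\le1$. Now apply \eqref{eq:norming}.
\end{proof}

\section{Rearrangements and optimal atoms}
We prove Theorem~\ref{thm:JN} by testing it on the generators in Theorem~\ref{thm:structure}, and then deduce Theorem~\ref{thm:atoms}.

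\begin{proof}[Proof of Theorem~\ref{thm:JN}]
Fix $\fff_\eee$ and $j$. Write $\tau=\tau_j$, so that $I_j=(\tau^2/2,\tau]$, and let
$$\Phi_f(y)=\eee^{d-1}y^{-1/d}\sum_{Q\in\fff_\eee}(f-f_Q)^{\ast\ast,Q}(y),\qquad\Lambda(f)=\int_{I_j}\Phi_f.$$
The seminorm $\Lambda$ is continuous on $L^1$. By Theorem~\ref{thm:structure}, it suffices to bound it on the unit ball of $\BMO$ and on $\ccc$. On the former, the John--Nirenberg inequality gives $\Phi_b(y)\lesssim y^{-1/d}\log(e/y)$, which is integrable over $(0,1)$.

Let $u\in\uuu(\eee s,\eee t)$. For $0<y\le1$ we have
\begin{equation}\label{eq:three}
\int_0^1\Phi_u\lesssim1,\qquad\Phi_u(y)\lesssim t\,y^{-3/2},\qquad\Phi_u(y)\lesssim s^{-1/2}y^{-2/3}.
\end{equation}
The first estimate is the Sobolev--Poincar\'e inequality for the embedding $W^{1,1}\subset L^{d/(d-1),1}$ \cite{Alv77}, summed over the cubes. The second follows from $(u-u_Q)^{\ast\ast,Q}(y)\le M(u,Q)/y$, since $[u]_\eee\le2t$ and $d\ge2$. For the third, let $1/p=2/3-1/d$. Then $W^{1,2}(Q)\subset L^p(Q)$, and so
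$$(u-u_Q)^{\ast\ast,Q}(y)\lesssim y^{-1/p}\eee^{1-d/2}\|\nabla u\|_{L^2(Q)}.$$
It remains to note that $\sum_Q\|\nabla u\|_{L^2(Q)}\le\eee^{(1-d)/2}(\eee s)^{-1/2}$.

Integrating \eqref{eq:three}, we obtain
\begin{equation}\label{eq:four}
\Lambda(u)\lesssim\min\big\{1,\ t/\tau,\ (\tau^{2/3}/s)^{1/2},\ (t^4/s^3)^{1/10}\big\}.
\end{equation}
For the last entry, use the third estimate of \eqref{eq:three} when $y<(t^2s)^{3/5}$, and the second otherwise.

Now consider an element $\sum u_i$ of $\ccc$. Write its chain as $(\eee t_i)$, so that $u_i\in\uuu(\eee t_{i+1},\eee t_i)$. By \eqref{eq:four}, the indices with $t_i\le\tau$ contribute a geometric series with bounded sum, and so do those with $t_{i+1}\ge\tau^{2/3}$. All but at most one of the remaining indices satisfy $\tau<t_i<\tau^{2/3}\le1$. Among these, at most two have $t_{i+1}<t_i^{5/4}$, because $(5/4)^2>3/2$. For the others, \eqref{eq:four} gives $\Lambda(u_i)\lesssim t_i^{1/40}$, and these terms also have bounded sum. Each of the at most three exceptional terms is $\lesssim1$. This proves \eqref{eq:JN}. The choice $\fff_1=\{\Omega\}$ gives the embedding into $\www$.

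Conversely, let $w\in\www$. Fix a compactly supported Lipschitz function $\zeta\ge0$ on $\R^d$ which equals $1$ on $\Omega$. For $k\ge0$ and $x\in\Omega$, put
$$u_k(x)=2^{k(d-1)}\zeta(2^kx),\qquad a_k=2^{-k(d-1)}w^\ast(2^{-(k+1)d}).$$
Then $u_k\in C\,\uuu(2^{-kd},2^{-k})$. Since $w^\ast$ is non-increasing, for every $m\ge0$ we have
$$\sum_{k\le m\le kd}a_k\lesssim\int_{2^{-(m+2)d}}^{2^{-m-d}}w^\ast(y)\,y^{-1/d}\,dy\lesssim\|w\|_\www.$$
The last step holds because the range of integration meets a bounded number of the intervals $I_j$. By Lemma~\ref{lem:synthesis}, $f=\sum a_ku_k$ satisfies $\|f\|_1+\|f\|_\bbb\lesssim\|w\|_\www$. On $(0,2^{-k})^d$ we have $f\ge w^\ast(2^{-(k+1)d})$. Hence $f^\ast(y)\ge w^\ast(y)$ for $2^{-(k+1)d}\le y<2^{-kd}$ and every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
Let $\sigma_j$ be the $j$th term of $\sigma(Z)$, and suppose first that $\sigma(Z)<\infty$. Let $g$ be a $Z$-atom associated with $\fff_\eee$. For $Q\in\fff_\eee$ and $y\in I_j$,
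$$g^{\ast,Q}(y)\le\frac1{\eee\phi_Z(y)}\le\frac{\sigma_j}\eee\,y^{-1/d}.$$
The Hardy--Littlewood rearrangement inequality and \eqref{eq:JN} give, for $f\in\bbb$,
$$\sum_{Q\in\fff_\eee}\int_Q|f-f_Q||g|\le\eee^d\sum_{j\ge0}\sum_{Q\in\fff_\eee}\int_{I_j}(f-f_Q)^{\ast,Q}g^{\ast,Q}\lesssim\sigma(Z)\|f\|_\bbb.$$
Thus $fg\in L^1$, and $f\mapsto\int fg$ is a functional on $\bbb$ of norm $\lesssim\sigma(Z)$.

Let $g^N$ be obtained from $g\chi_{\{|g|\le N\}}$ by subtracting its mean on each $Q\in\fff_\eee$. This is a multiple of an $L^\infty$-atom. Given $n$, for all large $N$ the set $\{|g|>N\}$ occupies a fraction at most $\tau_n$ of each $Q$. The same computation then yields
$$\Big|\int f(g-g^N)\Big|\le\sum_{Q\in\fff_\eee}\int_{Q\cap\{|g|>N\}}|f-f_Q||g|\lesssim\|f\|_\bbb\sum_{j\ge n}\sigma_j.$$
So $g^N\to g$ both in $\bbb^\ast$ and in $L^1$. Hence $g\in\bbb_\ast$, $f(g)=\int fg$, and $\|g\|_{\bbb_\ast}\lesssim\sigma(Z)$. Since $L^\infty$-atoms are $Z$-atoms, the assertions about sums of atoms in the case $\sigma(Z)<\infty$ now follow from \cite[Theorem~1]{DGPSS20}.

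For the lower bound in \eqref{eq:sigma}, let $Z$ be arbitrary. Fix $n$ and points $y_j\in I_j$, $0\le j\le n$, and let $\eee=2^{-n-1}$. Choose mutually disjoint families $\fff^j$, $0\le j\le n$, consisting of $2^{-j-1}\eee^{1-d}$ dyadic cubes of side $\eee$ in $\Omega$. Their union is admissible. Fix a non-zero $\zeta\in C_c^\infty(\Omega)$ with mean zero and $|\zeta|\le1$. Writing $Q=x_Q+\eee\Omega$, set
$$z_j(x)=\sum_{Q\in\fff^j}\zeta\bigg(\frac{x-x_Q}{\eee y_j^{1/d}}\bigg),\qquad g=\sum_{j=0}^n\frac{z_j}{\eee\phi_Z(y_j)},\qquad u_j=2^jy_j^{1/d-1}z_j.$$
The support of $z_j$ occupies a fraction at most $y_j$ of each cube of $\fff^j$, so $g$ is a $Z$-atom. This support has measure at most $2^{-j-1}\eee y_j$, and therefore
$$\|u_j\|_1\le\eee y_j^{1/d},\qquad\|\nabla u_j\|_1\lesssim1,\qquad\|\nabla u_j\|_2^2\lesssim\frac{2^j}{\eee y_j}.$$
Hence $u_j\in C\,\uuu(2^{-l_j},2^{-k_j})$, with $k_j=n+\lfloor2^j/d\rfloor$ and $l_j=n+3\cdot2^j$. The intervals $[k_j,l_j]$ have bounded overlap, so $\|\sum_ju_j\|_\bbb\lesssim1$ by Lemma~\ref{lem:synthesis}. By \eqref{eq:norming},
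$$\|g\|_{\bbb_\ast}\gtrsim\sum_{j=0}^n\int gu_j=\frac{\|\zeta\|_2^2}2\sum_{j=0}^n\frac{y_j^{1/d}}{\phi_Z(y_j)}.$$
Taking the supremum over $n$ and the points $y_j$ proves \eqref{eq:sigma}.

Finally, suppose that every $\ell^1$-sum of $Z$-atoms lies in $\bbb_\ast$. For any sequence $(g_n)$ of $Z$-atoms, the map $(\lambda_n)\mapsto\sum\lambda_ng_n$ is continuous from $\ell^1$ to $L^1$. By the closed graph theorem it is continuous from $\ell^1$ to $\bbb_\ast$. The $Z$-atoms are thus bounded in $\bbb_\ast$, and \eqref{eq:sigma} shows that $\sigma(Z)<\infty$.
\end{proof}

\end{document}
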